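\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
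\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sG}{\mathscr G}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\aj}{aj}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Spl}{\mathrm{Spl}}

\title{Torelli theorems for twisted vector bundles via Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Torelli theorems of Ghosh, Gong and Lieblich for moduli of twisted vector bundles on curves. One argument covers all three of their cases. An isomorphism of moduli spaces preserves Hecke curves, because the Abel--Jacobi class of a Hecke curve can only move in one dimension. The space of Hecke curves then determines the curve and the Brauer class. The proof works in every characteristic and needs no hypotheses on the Hitchin system.
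\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli space of vector bundles usually remembers the curve on which the bundles live. When the bundles are twisted by a Brauer class, one may hope that it remembers this class too. This paper gives an elementary proof of both statements.

Over $\CC$, and for coprime rank and degree, the curve was recovered by Mumford--Newstead \cite{MN68}, Tyurin \cite{Tyu70} and Narasimhan--Ramanan \cite{NR75}. Kouvidakis--Pantev \cite{KP95} used the Hitchin system to treat every degree in genus at least $3$ and to find all automorphisms of the moduli space. Shorter proofs, under restrictions on the genus, are due to Hwang--Ramanan \cite{HR04} and Sun \cite{Sun05}, who use Hecke curves, and to Biswas--G\'omez--Mu\~noz \cite{BGM13}, who use the Hitchin discriminant. For moduli stacks over $\CC$, see \cite{ABGM25,ABG25}.

Ghosh--Gong--Lieblich \cite{GGL26} recently proved twisted Torelli theorems over fields of characteristic different from $2$. Their main theorem has three parts, with three separate proofs. The first rests on the Hitchin system and the automorphism theorem of \cite{KP95}. The second analyzes the moduli stack above the Kummer variety. The third develops a relative form of the Desale--Ramanan isomorphism \cite{DR76}. The last two finish with the Torelli theorem for Jacobians. We prove all three parts together and use none of these tools.

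We recall the notation of \cite{GGL26}. For a curve $C$ over a field $k$, the Leray spectral sequence gives a map $\lambda_C:\Br(C)\to H^1(k,\Pic_{C/k})$, which kills exactly the classes coming from $\Br(k)$. Given a $\mu_r$-gerbe on $C$ with Brauer class $\alpha$ and a line bundle $\cL$, let $\cM_C^\alpha(r,\cL)$ be the stack of twisted bundles $E$ of rank $r$ with an isomorphism $\det E\cong\cL$. Its semistable and stable moduli spaces are $M_C^{ss,\alpha}(r,\cL)$ and $M_C^{s,\alpha}(r,\cL)$. Over $\bar k$ one can untwist $E$ by a twisted line bundle, and $e_\alpha\in\ZZ/r\ZZ$ denotes the degree of the result.

A point $\cL\in\Pic_{C/k}(k)$ is represented by a line bundle $\mathscr L$ on $C\times\sG_\cL$, where the \emph{determinant gerbe} $\sG_\cL$ is the fibre of the Picard stack over $\cL$. A \emph{normalized lift} of $\alpha\in\Br(C)[2]$ is a $\mu_2$-gerbe on $C\times\sG_\cL$ which has Brauer class $\alpha$ and is neutral on the geometric fibres over $\sG_\cL$. In this case $M_C^{s,\alpha}(2,\cL)$ is defined by descending to $k$ the moduli space of stable twisted bundles with determinant $\mathscr L$.

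\begin{theorem}[Twisted Torelli theorems]\label{main}
Let $k$ be any field, and let $C,C'$ be smooth projective geometrically connected curves over $k$ of genera $g,g'\geq2$.
\begin{enumerate}
\item Let $r,r'\geq2$, with neither $(g,r)$ nor $(g',r')$ equal to $(2,2)$. Fix a $\mu_r$-gerbe on $C$ and a $\mu_{r'}$-gerbe on $C'$, with Brauer classes $\alpha,\alpha'$, and line bundles $\cL,\cL'$. If $M_C^{ss,\alpha}(r,\cL)\cong M_{C'}^{ss,\alpha'}(r',\cL')$, then $r=r'$, $g=g'$, and there are a $k$-isomorphism $\sigma:C\to C'$ and $\epsilon\in\{\pm1\}$ with
\[
\lambda_C(\alpha)=\epsilon\,\sigma^*\lambda_{C'}(\alpha'),\qquad e_\alpha=\epsilon\,e_{\alpha'}.
\]
In particular, $\epsilon=1$ when $e_\alpha=e_{\alpha'}$ and $r\nmid 2e_\alpha$.

\item Fix geometrically neutral $\mu_2$-gerbes on $C,C'$, with Brauer classes $\alpha,\alpha'$. If the stacks $\cM_C^\alpha(2,\cO_C)$ and $\cM_{C'}^{\alpha'}(2,\cO_{C'})$, or their semistable substacks, are isomorphic, then there is a $k$-isomorphism $\sigma:C\to C'$ with $\lambda_C(\alpha)=\sigma^*\lambda_{C'}(\alpha')$.

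\item Let $C,C'$ be double covers of $\PP^1_k$. Fix $\cL\in\Pic^{2g-1}_{C/k}(k)$ and $\cL'\in\Pic^{2g'-1}_{C'/k}(k)$, and normalized lifts of $\alpha\in\Br(C)[2]$ and $\alpha'\in\Br(C')[2]$. If $M_C^{s,\alpha}(2,\cL)\cong M_{C'}^{s,\alpha'}(2,\cL')$, then there is a $k$-isomorphism $\sigma:C\to C'$ with $\lambda_C(\alpha)=\sigma^*\lambda_{C'}(\alpha')$. Moreover, $[\sG_\cL]=[\sG_{\cL'}]$ in $\Br(k)$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{GGL26}, which assumes $\operatorname{char}k\neq2$. In part (1), that theorem also assumes that $rr'$ is invertible and imposes hypotheses on the Hitchin system. Its two displayed equalities further require $\operatorname{char}k=0$, $g\geq3$ and $e_\alpha=\pm e_{\alpha'}$.

In each of the three cases, the given isomorphism induces an isomorphism $X\cong X'$ between spaces of simple bundles which omit only a locus of codimension at least two in the moduli stack. Theorem~\ref{torelli} recovers the curve and the Brauer class from any such isomorphism. We now describe the steps and their origins.

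\subsubsection{The curve}
A Hecke curve is a rational curve in $X$ obtained by modifying a bundle at one point of $C$; the construction comes from Narasimhan--Ramanan \cite{NR78}. Pointed Hecke curves are parametrized by a flag bundle $Y\to C\times X$. The fibres of $Y\to C$ are unirational, so $Y$ determines $C$. This strategy, and the use of the tangent directions of Hecke curves, are those of \cite{HR04,Sun05}.

The difficulty is to recognize Hecke curves on the abstract space $X$. Sun \cite{Sun05} shows that they are the rational curves of least degree through a general point, outside some cases of genus $2$ and $3$. These exceptions really occur \cite{Liu15}, and Theorem~\ref{main} includes them. We keep one half of Sun's argument (Lemma~\ref{sun}) and replace his lower bound on degrees by a deformation argument. Every rational curve in $X$ has an Abel--Jacobi class in $\Pic(C)$. If its bundle on $C\times\PP^1$ is not projectively trivial on the general $\PP^1$, then this class can be moved in $g$ dimensions (Lemma~\ref{move}). On the other hand, any map from $Y$ to an abelian variety factors through $C$. The closest precedent we know is Castravet's study of maps from spaces of rational curves to the Jacobian in rank $2$ \cite{Cas03}. We have not found this way of recognizing Hecke curves in the literature.

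\subsubsection{The Brauer class and the determinant gerbe}
The space $Y$ is defined over $k$. Its generic fibre over $C\times X$ is a twisted flag variety, whose Brauer class is $\pm\alpha$ plus a class from $k(X)$. This gives $\pm\lambda_C(\alpha)$ directly, with no classification of the isomorphisms $X\cong X'$. The last assertion of part (3) turns out to need no moduli theory, since $[\sG_\cL]$ depends only on $C$.

\subsection{Structure of the paper}
Section~\ref{sec:moduli} places the three moduli problems in one setting and records standard dimension counts. Section~\ref{sec:curves} shows that isomorphisms preserve Hecke curves. Section~\ref{sec:torelli} deduces Theorem~\ref{main}.

\subsection{Notation}
Gerbes and sheaves of isomorphism classes are taken in the fppf topology. Twisted bundles have weight one. Projective bundles parametrize lines, and the projectivization of an $\alpha$-twisted bundle has Brauer class $\alpha$. The fibre of a bundle $E$ at a point $x$ is $E_x$.

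\section{Moduli spaces of simple twisted bundles}\label{sec:moduli}
In this section we fix the setting for the rest of the paper. The material is standard; see \cite{Lie07,Lie08} for twisted bundles and \cite{Hof10} for stacks of bundles on curves.

\subsection{Twisted bundles with fixed determinant}
A $\GG_m$-gerbe on a smooth proper relative curve is trivial \'etale-locally on the base. Indeed, the stack of its twisted line bundles is smooth over the base since $H^2(\cO)=0$, and surjects onto the base by Tsen's theorem. In particular, we can untwist over any separably closed field.

\begin{setup}\label{setup}
Let $C$ be a smooth projective geometrically connected curve of genus $g\geq2$ over a field $k$. Let $r\geq2$, and let $\sG\to C$ be a $\GG_m$-gerbe with class $\alpha$. Isomorphism classes of weight-$r$ line bundles on $\sG$ form a torsor under $\Pic_{C/k}$; fix a $k$-point $\xi$ of this torsor. Let $\cB$ be the stack of twisted bundles of rank $r$ whose determinant has class $\xi$. After untwisting, $\cB$ becomes the stack of ordinary bundles with determinant isomorphic to a fixed line bundle $D$. Put $e_\alpha=\deg D\in\ZZ/r\ZZ$.
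\end{setup}

The trace $H^1(C,\cEnd E)\to H^1(C,\cO_C)$ is surjective in every characteristic, so $\cB$ is smooth of dimension $r^2(g-1)-g$. The open substack of simple bundles is a $\GG_m$-gerbe over a smooth algebraic space $\Spl$, whose tangent space at $E$ is the kernel of this trace. The stable moduli space $M^s$ is open both in $\Spl$ and in the semistable moduli space $M^{ss}$. We shall not need $\Spl$ to be separated.

\begin{remark}\label{compare}
Setup~\ref{setup} covers the moduli problems of Theorem~\ref{main}. A $\mu_r$-gerbe induces a $\GG_m$-gerbe $\sG$ with the same twisted bundles, together with a weight-$r$ line bundle $W$ on $\sG$. The condition $\det E\cong\cL$ becomes $\det E\cong W\otimes\cL$, so we take $\xi=[W\otimes\cL]$. Since units have $r$th roots fppf-locally, $\cM_C^\alpha(r,\cL)$ and $\cB$ have the same sheaf of isomorphism classes and the same moduli spaces.

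For a normalized lift, the induced $\GG_m$-gerbe is isomorphic to $\sG\times\sG_\cL$. Then $W\otimes\mathscr L$ is a family of weight-two line bundles on $\sG$ parametrized by $\sG_\cL$. Its classifying map factors through a $k$-point $\xi$, because $\sG_\cL$ is a gerbe over $k$. The stable moduli space over $\sG_\cL$ is therefore $M^s\times\sG_\cL$, and $M_C^{s,\alpha}(2,\cL)=M^s$. By normalization, $e_\alpha=\deg\cL$ modulo $2$.
\end{remark}

\begin{lemma}\label{unirational}
Over $\bar k$, the stack $\cB$ is irreducible, and there is a family of bundles, parametrized by an open subset $U$ of an affine space, which induces a dominant morphism $U\to\Spl$.
\end{lemma}

\begin{proof}
Untwist, and take any quasi-compact open substack of $\cB$. There is a line bundle $A$ such that $E\otimes A$ is globally generated for all $E$ in this substack. On a curve, $r-1$ general sections of a globally generated bundle of rank $r$ are everywhere independent \cite{Ati57}. Hence the vector space $\Ext^1(D\otimes A^{r-1},(A^{-1})^{\oplus(r-1)})$ parametrizes a family containing every such $E$. Both assertions follow.
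\end{proof}

We use unirationality through the following observation.

\begin{lemma}\label{constant}
Let $V$ be a geometrically integral and geometrically unirational variety over a field $L$. Let $P$ be an algebraic space over $L$ which embeds over $\bar L$ in a disjoint union of abelian varieties. Then every rational map $V\dashrightarrow P$ factors through an $L$-point of $P$.
\end{lemma}

\begin{proof}
Abelian varieties contain no rational curves, so the map is constant over $\bar L$. Its scheme-theoretic image thus becomes a single reduced point over $\bar L$, and is an $L$-point.
\end{proof}

\subsection{A few dimension counts}

\begin{definition}
An open subspace $X\subset\Spl$ is \emph{big} if the complement of its preimage $\cX$ in $\cB$ has codimension at least $2$.
\end{definition}

For a subsheaf $S\subset E$ of rank $j$, with $0<j<r$, put $s(S)=j\deg E-r\deg S$. The first assertion below is due to Lange \cite{Lan83}.

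\begin{lemma}\label{counts}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item If $E$ is the geometric generic point of $\cB$, then $s(S)\geq(r-1)(g-1)$ for all such $S$.
\item The space $M^s$ is big unless $(g,r)=(2,2)$ and $e_\alpha=0$.
\item If $r=2$ and $e_\alpha=0$, the space of simple semistable bundles is big.
\item If $(g,r)\neq(2,2)$, then $\dim(M^{ss}\setminus M^s)\leq\dim M^s-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\bar k$ and untwist. Consider extensions $0\to S\to E\to Q\to0$ of bundles, with $E\in\cB$ and with $j$ and $s=s(S)$ fixed. The pairs $(S,Q)$ form a stack of dimension $(j^2+(r-j)^2)(g-1)-g$. The stack of extensions has relative dimension $-\chi(Q^\vee\otimes S)=j(r-j)(g-1)+s$ over it. Its map to $\cB$ is representable, so the image has codimension at least
\[
j(r-j)(g-1)-s\ \geq\ (r-1)(g-1)-s.
\]
Locally on $\cB$ the values of $s$ are bounded below, and saturating $S$ can only decrease $s$. This proves (1). A bundle which is not stable has a subbundle with $s\leq0$, and with $s\leq-1$ if $r=2$ and the degree is odd. This proves (2).

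In (3) we may take $D=\cO_C$. Unstable bundles have a subbundle with $s\leq-2$, so they have codimension at least $g+1$. A strictly semistable bundle is an extension of $N^{-1}$ by $N$ with $\deg N=0$. It is simple if the extension is nonsplit and $N\not\cong N^{-1}$. The split extensions form a stack of dimension $g-2$, and those with $N\cong N^{-1}$ form one of dimension $g-3$. Since $\dim\cB=3g-4$, both have codimension at least $2$.

Finally, a point of $M^{ss}\setminus M^s$ is the class of a sum of two semistable bundles of the same slope, with ranks $j$ and $r-j$ and total determinant $D$. These classes form a set of dimension at most
\[
(j^2+(r-j)^2)(g-1)+2-g=\dim M^s-\bigl(2j(r-j)(g-1)-1\bigr),
\]
which gives (4).
\end{proof}

\section{Rational curves on the moduli space}\label{sec:curves}
In this section, $X\subset\Spl$ is a big open subspace. We show that the Hecke curves in $X$ depend only on $X$ as an algebraic space.

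\subsection{Hecke curves}
The universal bundle on $\sG\times\cX$ has weight one for both gerbes. Its projectivization therefore descends to a Brauer--Severi scheme $\bP\to C\times X$ with class
\begin{equation}\label{class}
[\bP]=\alpha+b,
\end{equation}
where $b$ is the class of the gerbe $\cX\to X$ and pullbacks are understood. Let $Y\to C\times X$ be the associated bundle of flags. A geometric point of $Y$ is a triple
\[
y=(x,E,\ \ell\subset H\subset E_x),\qquad \dim\ell=1,\quad\dim H=r-1.
\]
Thus $Y=\bP$ when $r=2$. The space $Y$ is smooth and geometrically irreducible, of dimension $\dim X+2r-2$. The generic fibre of $Y\to C$ is geometrically unirational, since its pullback to the family of Lemma~\ref{unirational} is the flag bundle of a vector bundle.

\begin{construction}\label{hecke}
Given $y$ as above, put
\[
F=\ker(E\to E_x/H),\qquad G=\ker(E\to E_x/\ell)\otimes\cO_C(x).
\]
Then $F\subset E\subset G$, and the condition $\ell\subset H$ says that $G\subset F(x)$. So $G/F$ is a two-dimensional vector space at $x$. Conversely, a chain $F\subsetneq E\subsetneq G\subset F(x)$ with $\dim G/F=2$ comes from a unique flag. The sheaves strictly between $F$ and $G$ form a family $\cE$ of objects of $\cB$, parametrized by $\PP(G/F)\cong\PP^1$. Writing $p:C\times\PP^1\to C$ for the projection, we have
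\begin{equation}\label{heckeseq}
0\to p^*F\to\cE\to\cO_{x\times\PP^1}(-1)\to0.
\end{equation}
We write $h_y:\PP(G/F)\to\cB$ for this family, with marked point $E/F$.

The construction makes sense for twisted bundles over any base, and scalars act trivially on $\PP(G/F)$. It therefore gives a $\PP^1$-bundle with a section over $Y$, and a $k$-morphism to $X$ from the open part where the modified bundle belongs to $X$. Let $Y^\circ\subset Y$ be the open set of $y$ for which all of $h_y$ lies in $X$. Over an algebraically closed field, a \emph{Hecke curve} is a morphism $\PP^1\to X$ which equals some $h_y$, with $y\in Y^\circ$, up to an isomorphism of the source.
\end{construction}

\begin{lemma}\label{exist}
The open set $Y^\circ$ is nonempty.
\end{lemma}

\begin{proof}
Let $\cY\to C\times\cB$ be the flag bundle over the whole stack, and let $\cH$ be the stack of data $(x,F\subset G)$. Forgetting $E$ makes $\cY$ a $\PP^1$-bundle over $\cH$. Since $\cY\to\cB$ is smooth, the preimage of $\cB\setminus\cX$ has codimension at least $2$ in $\cY$. Its image in $\cH$ is then closed of codimension at least $1$, and any point outside this image gives a Hecke curve.
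\end{proof}

Now extend scalars to an algebraically closed field $\Omega$ and untwist. Let $q:C\times\PP^1\to\PP^1$ be the second projection, and write $\cE(m)=\cE\otimes q^*\cO(m)$. By a \emph{rational curve} we mean a morphism $f:\PP^1\to X$. It is induced by a bundle $\cE$ on $C\times\PP^1$, unique up to replacing $\cE$ by $\cE(m)$. We normalize $\cE$ so that $\det\cE=p^*D\otimes q^*\cO(w)$ with $0\leq w<r$.

\begin{definition}
The \emph{degree} and the \emph{Abel--Jacobi class} of $f$ are
\[
\deg f=\deg f^*T_X,\qquad \aj(f)=\det Rp_*\bigl(\cE(-1)\bigr)\in\Pic(C).
\]
We call $f$ \emph{generically trivial} if $\cE$ is trivial on some fibre of $p$, and hence on the general one.
\end{definition}

For a family of rational curves over a base $T$, the normalized bundle exists \'etale-locally on $T$ and is unique up to a line bundle from $T$. Hence $\aj$ defines a morphism $T\to\Pic_{C/\Omega}$. Moreover, the degree is locally constant and generic triviality is an open condition.

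The next lemma and its proof are essentially those of Sun \cite{Sun05}.

\begin{lemma}\label{sun}
A generically trivial rational curve has degree $2rn$ for some integer $n\geq0$. The Hecke curves are exactly the generically trivial rational curves of degree $2r$.
\end{lemma}

\begin{proof}
By simplicity $q_*\cEnd\cE=\cO$, and $f^*T_X$ is the kernel of a surjection from $R^1q_*\cEnd\cE$ to a trivial bundle. Grothendieck--Riemann--Roch gives
\[
\deg f=c_2(\cEnd\cE)=2r\,c_2(\cE)-(r-1)\,c_1(\cE)^2.
\]
Suppose that $f$ is generically trivial. Then $\det\cE=p^*D$, so $c_1(\cE)^2=0$, and Riemann--Roch gives $\chi(\cE(-1))=-c_2(\cE)$. Also $p_*\cE(-1)=0$, and $R^1p_*\cE(-1)$ is a torsion sheaf, say of length $n$. Therefore $c_2(\cE)=n$ and $\deg f=2rn$. By \eqref{heckeseq}, a Hecke curve is generically trivial with $n=1$.

Conversely, suppose that $n=1$, and let $x$ be the support of $R^1p_*\cE(-1)$. By base change $h^1(\cE(-1)|_{x\times\PP^1})=1$, so
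\[
\cE|_{x\times\PP^1}\cong\cO(1)\oplus\cO^{r-2}\oplus\cO(-1).
\]
Let $\cF$ be the kernel of $\cE\to\cO_{x\times\PP^1}(-1)$; it is a vector bundle. The induced map $R^1p_*\cE(-1)\to R^1p_*\cO_{x\times\PP^1}(-2)$ is a surjection between sheaves of length one, so its kernel $R^1p_*\cF(-1)$ vanishes. As $\cF$ has degree zero on the fibres of $p$, it is trivial on all of them. Thus $\cF=p^*F$ with $F=p_*\cE$, and $p^*F\subset\cE\subset p^*(F(x))$. We obtain an inclusion
\[
\cO_{\PP^1}(-1)\cong\cE/p^*F\ \subset\ (F(x)/F)\otimes\cO_{\PP^1}.
\]
It is a subbundle, because $\cE|_{C\times t}\to F(x)$ is injective for every $t\in\PP^1$. It therefore maps $\PP^1$ isomorphically onto a line $\PP(G/F)\subset\PP(F(x)/F)$, and $\cE$ is the family of Construction~\ref{hecke}.
\end{proof}

\begin{corollary}\label{flag}
Let $L/k$ be any field extension, and let $f:\PP^1_L\to X$ become a Hecke curve over $\bar L$. There is a unique $y\in Y(\bar L)$ such that $(f,0)$ and $h_y$ are isomorphic as pointed maps over $\bar L$. Moreover, $y\in Y(L)$.
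\end{corollary}

\begin{proof}
The map $f$ determines $\cE$ up to isomorphism, and the preceding proof recovers $x$ and the chain $F\subset\cE|_{C\times0}\subset G$ from $\cE$. This gives uniqueness. The untwisting and the bundle $\cE$ exist over the separable closure $L_s$, and the same proof constructs $x$, $F$ and $G$ over $L_s$. So $y\in Y(L_s)$, and $y$ is Galois invariant by uniqueness.
\end{proof}

\subsection{Recognizing Hecke curves}
We continue to work over $\Omega$.

\begin{lemma}\label{move}
Let $f$ be a rational curve which is not generically trivial. There are an integer $m>0$, an open neighbourhood $V$ of the origin in $\Jac(C)$, and a family $(f_N)_{N\in V}$ of rational curves in $X$ such that
\[
f_{\cO}=f,\qquad \aj(f_N)=\aj(f)\otimes N^m.
\]
\end{lemma}

\begin{proof}
On the generic fibre of $p$, write $\cE=\bigoplus\cO(a_i)$. By our normalization the $a_i$ are not all equal, say $a_1=\dots=a_j>a_{j+1}\geq\dots\geq a_r$ with $0<j<r$. Let $\cS\subset\cE$ be the saturated subsheaf extending $\cO(a_1)^{\oplus j}$, and let $\cQ=\cE/\cS$. For $N\in\Jac(C)$, put
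\[
\cS_N=\cS\otimes p^*N^{r-j},\qquad \cQ_N=\cQ\otimes p^*N^{-j}.
\]
By Serre duality,
\[
\Ext^2(\cQ_N,\cS_N)^\vee=\Hom\bigl(\cS_N,\cQ_N(-2)\otimes p^*\omega_C\bigr)=0,
\]
since $\cQ$ is torsion-free and there are no such maps on the generic fibre of $p$.

Use a Poincar\'e bundle to form the families $(\cS_N)$ and $(\cQ_N)$. Their relative $\Ext$ complex on $\Jac(C)$ is perfect and commutes with base change. By the vanishing above, it is represented near the origin by two vector bundles, in degrees $0$ and $1$. So the class of $\cE$ in $\Ext^1(\cQ,\cS)$ lifts over an affine neighbourhood $V$, and we get a flat family of extensions
\[
0\to\cS_N\to\cE_N\to\cQ_N\to0,\qquad \cE_{\cO}=\cE.
\]
The exponents were chosen so that $\det\cE_N\cong\det\cE$. After shrinking $V$, each $\cE_N$ is a vector bundle and defines a rational curve $f_N$ in $X$.

The complexes $Rp_*\cS(-1)$ and $Rp_*\cQ(-1)$ have ranks $ja_1$ and $\sum_{i>j}a_i$. By the projection formula, $\aj(f_N)=\aj(f)\otimes N^m$ with
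\[
m=(r-j)ja_1-j\sum_{i>j}a_i=j\sum_{i>j}(a_1-a_i)>0.\qedhere
\]
\end{proof}

From now on, primes refer to a second instance of Setup~\ref{setup}, with a big open subspace $X'$.

\begin{proposition}\label{preserve}
Let $\Phi:X\to X'$ be an isomorphism over $\Omega$. Then $r=r'$, and both $\Phi$ and $\Phi^{-1}$ carry Hecke curves to Hecke curves.
\end{proposition}

\begin{proof}
We may assume $r\leq r'$. Consider the morphism
\[
u:Y^\circ\to\Pic_{C'/\Omega},\qquad y\mapsto\aj(\Phi\circ h_y).
\]
By Lemma~\ref{constant}, applied to the generic fibre of $Y\to C$, it factors through $C$. Its image therefore has dimension at most $1$.

Let $f$ be a Hecke curve in $X$; there is one by Lemma~\ref{exist}. Suppose that $f'=\Phi\circ f$ is not generically trivial, and let $(f'_N)$ be the family given by Lemma~\ref{move}. For $N$ near the origin, $\Phi^{-1}\circ f'_N$ is generically trivial of degree $2r$, because $f$ is. By Lemma~\ref{sun} it is a Hecke curve. So the image of $u$ contains $\aj(f')\otimes N^m$ for all $N$ in a dense open subset of $\Jac(C')$. These classes form a set of dimension $g'\geq2$, a contradiction.

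Hence $f'$ is generically trivial, and $2r=\deg f'=2r'n$ for an integer $n$. Since $r\leq r'$, we get $n=1$ and $r=r'$, so $f'$ is a Hecke curve. As the ranks agree, the same argument applies to $\Phi^{-1}$.
\end{proof}

\section{Torelli theorem for big open subspaces}\label{sec:torelli}
In this section we return to the field $k$. Let $\Phi:X\to X'$ be a $k$-isomorphism of big open subspaces. By Proposition~\ref{preserve}, $r=r'$.

\subsection{Recovering the curve and the flag bundle}

\begin{proposition}\label{birational}
There are a $k$-isomorphism $\sigma:C\to C'$ and a $k$-birational map $\psi:Y\dashrightarrow Y'$ over $\sigma\times\Phi$ with the following property: at the generic point $\eta$ of $Y$, the pointed maps $\Phi\circ h_\eta$ and $h_{\psi(\eta)}$ are geometrically isomorphic.
\end{proposition}

\begin{proof}
Put $L=k(Y)$. By Lemma~\ref{exist}, $\eta\in Y^\circ(L)$. By Proposition~\ref{preserve} and Corollary~\ref{flag}, the pointed map $\Phi\circ h_\eta$ determines a point $y'\in Y'(L)$, lying over the generic point of $X'$. Let $L'\subset L$ be the residue field of its image in $Y'$. The pointed map $\Phi^{-1}\circ h_{y'}$ is defined over $L'$, so it determines a point of $Y(L')$. By uniqueness, this point becomes $\eta$ over $L$. Hence $L'=L$. Since $\dim Y=\dim Y'$, the point $y'$ is generic, and it defines a birational map $\psi$ over $\Phi$.

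Identify $k(Y')$ with $k(Y)$ by $\psi$. Lemma~\ref{constant}, applied to the generic fibre of $Y\to C$ and its rational map to $C'$, shows that $k(C')\subset k(C)$. By symmetry the two subfields are equal, which gives $\sigma$.
\end{proof}

We identify $C'$ with $C$ by $\sigma$, and $X'$ with $X$ by $\Phi$. Put $K=k(X)$. Let $Y_K$, $Y'_K$, $\bP_K$ and $\bP'_K$ denote the fibres over the generic point of $X$. They are smooth and projective over $C_K$.

\begin{lemma}\label{biregular}
If $(g,r)\neq(2,2)$, then $\psi:Y_K\dashrightarrow Y'_K$ is an isomorphism over $C_K$.
\end{lemma}

\begin{proof}
Let $T$ be the fibre of $T_X$ at the generic point. The tangent lines to the curves $\PP(G/F)$ at their marked points form a line bundle $\Lambda$ on $Y_K$, with
\[
\Lambda_y=\Hom(E/F,G/E)=\Hom(E_x/H,\ell)\otimes\cO_C(x)_x.
\]
This formula shows that $\Lambda^{-1}$ is ample on the fibres of $Y_K\to C_K$. The differentials of the $h_y$ at the marked points give a map $\Lambda\to T\otimes\cO_{Y_K}$. We claim that it vanishes nowhere.

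Suppose that it vanishes at a geometric point $y$. A nonzero vector in $\Lambda_y$ gives a nonconstant first-order deformation $F[\varepsilon]\subset E_\varepsilon\subset G[\varepsilon]$ of the subsheaf $E$, which is trivial as a deformation of the bundle $E$. In a trivialization, the first inclusion reads $\iota+\varepsilon\phi$, where $\iota:F\to E$ is the inclusion and $\phi\in\Hom(F,E)$. If $\phi$ were a multiple of $\iota$, we could rescale the trivialization to make $\phi=0$, and $E_\varepsilon$ would be the constant subsheaf. So $\phi-c\iota\neq0$ for every scalar $c$.

Take $c$ to be an eigenvalue of $\iota^{-1}\phi$ at some point other than $x$. Then $\det(\phi-c\iota)$ is a section of $\cO_C(x)$ vanishing at that point, so it is zero. The kernel $S_1$ and the image $S_2$ of $\phi-c\iota$ are therefore nonzero subsheaves of $E$. Their ranks add up to $r$, and their degrees add up to $\deg F=\deg E-1$. Lemma~\ref{counts}(1) gives
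\[
r=s(S_1)+s(S_2)\geq2(r-1)(g-1).
\]
This forces $(g,r)=(2,2)$, and the claim follows.

We obtain a $C_K$-morphism $\tau:Y_K\to C_K\times\PP(T)$ with $\tau^*\cO(1)=\Lambda^{-1}$. It is finite, by relative ampleness. In the same way we obtain a finite morphism $\tau'$ on $Y'_K$, and $\tau'\circ\psi=\tau$ by Proposition~\ref{birational}. Thus $Y_K$ and $Y'_K$ are the normalizations of the same subvariety of $C_K\times\PP(T)$ in the same field.
\end{proof}

\subsection{Proving the Torelli theorem}

\begin{theorem}[Torelli]\label{torelli}
Let $X$ and $X'$ be big open subspaces for two instances of Setup~\ref{setup}. If $X\cong X'$ over $k$, then $r=r'$, and there are a $k$-isomorphism $\sigma:C\to C'$ and $\epsilon\in\{\pm1\}$ such that:
\begin{enumerate}
\item $\lambda_C(\alpha)=\epsilon\,\sigma^*\lambda_{C'}(\alpha')$;
\item $\epsilon=1$ if $r=2$;
\item $e_\alpha=\epsilon\,e_{\alpha'}$ if $(g,r)\neq(2,2)$.
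\end{enumerate}
\end{theorem}

\begin{proof}
We have shown that $r=r'$ and constructed $\sigma$, and we keep the identifications made above.

If $r=2$, then $Y=\bP$ and $Y'=\bP'$, and we put $\epsilon=1$. Birational smooth conics are isomorphic, so $\bP_K$ and $\bP'_K$ are isomorphic over $K(C)$. If $g\geq3$, they are isomorphic over all of $C_K$ by Lemma~\ref{biregular}.

If $r\geq3$, then $Y_K\cong Y'_K$ by Lemma~\ref{biregular}. A geometric fibre of $Y_K\to C_K$ is the variety of point--hyperplane flags in $\PP^{r-1}$. Its Picard group is freely generated by two classes which span the nef cone, and whose complete linear systems give the projections to $\bP_K$ and $\bP_K^\vee$. The isomorphism $\psi$ preserves or exchanges these classes, in the same way on all fibres since $C_K$ is connected. It thus identifies $\bP_K$ with $\bP'_K$ or with its dual. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second.

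The degree modulo $r$ of a rank-$r$ bundle on $C_{\bar K}$ depends only on its projectivization. This proves (3).

In all cases $[\bP_K]=\epsilon[\bP'_K]$ in $\Br(K(C))$, and hence in its subgroup $\Br(C_K)$. By \eqref{class}, the class $\gamma=\alpha-\epsilon\sigma^*\alpha'$ becomes on $C_K$ the pullback of $\epsilon b'-b\in\Br(K)$. So the $\Pic_{C/k}$-torsor $P$ with class $\lambda_C(\gamma)$ has a $K$-point, that is, a rational map $X\dashrightarrow P$. By Lemmas~\ref{unirational} and~\ref{constant}, $P$ has a $k$-point. Therefore $\lambda_C(\gamma)=0$, which is (1).
\end{proof}

For the determinant gerbe we need one more lemma. Write $\delta_C:\Pic_{C/k}(k)\to\Br(k)$ for the homomorphism $N\mapsto[\sG_N]$. The relation $\chi(N)\delta_C(N)=0$ used below is classical, and also appears in \cite[Section~6.3]{GGL26}.

\begin{lemma}\label{gerbe}
If $C$ carries a line bundle $A$ of degree $2$, then $\delta_C$ is constant on $\Pic^{2g-1}_{C/k}(k)$.
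\end{lemma}

\begin{proof}
Let $N\in\Pic_{C/k}(k)$. The determinant of cohomology of the tautological bundle is a line bundle of weight $\chi(N)$ on $\sG_N$, so $\chi(N)\delta_C(N)=0$. Since $\delta_C(A)=0$, the same relation for $N\otimes A$ gives $(\chi(N)+2)\delta_C(N)=0$. Hence $\delta_C(N)=0$ whenever $\chi(N)$ is odd.

Now let $N_1,N_2$ have degree $2g-1$. If $g$ is odd, then $\chi(N_i)=g$ is odd, and both classes $\delta_C(N_i)$ vanish. If $g$ is even, then $\chi(N_1\otimes N_2^{-1})=1-g$ is odd, and $\delta_C(N_1)=\delta_C(N_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{compare}, each case is an instance of Setup~\ref{setup}.

(1) Let $\Phi:M^{ss}\to M'^{ss}$ be the isomorphism, and put $X=M^s\cap\Phi^{-1}(M'^s)$ and $X'=\Phi(X)$. By Lemma~\ref{counts}(4), the complements of $X$ in $M^s$ and of $X'$ in $M'^s$ have codimension at least $3$. So $X$ and $X'$ are big by Lemma~\ref{counts}(2), and Theorem~\ref{torelli} applies. If $\epsilon=-1$ and $e_\alpha=e_{\alpha'}$, then $2e_\alpha=0$ in $\ZZ/r\ZZ$, which gives the assertion on the sign.

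(2) A bundle is simple exactly when its group of automorphisms of determinant one is finite. So an isomorphism of the full stacks, or of the semistable stacks, preserves the open substacks of simple bundles. Passing to sheaves of isomorphism classes gives $X\cong X'$, where $X$ and $X'$ are the spaces of simple bundles, or of simple semistable bundles. These are big by Lemma~\ref{counts}(3), and Theorem~\ref{torelli} applies with $\epsilon=1$.

(3) Here $e_\alpha$ and $e_{\alpha'}$ are odd, so both moduli spaces are big by Lemma~\ref{counts}(2). Theorem~\ref{torelli} gives $\sigma$ with $\lambda_C(\alpha)=\sigma^*\lambda_{C'}(\alpha')$. In particular $g=g'$, and Lemma~\ref{gerbe} gives
\[
[\sG_\cL]=\delta_C(\cL)=\delta_C(\sigma^*\cL')=[\sG_{\cL'}].\qedhere
\]
\end{proof}

\end{document}
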